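# Nonlinear onset of shape oscillations in a BEC driven by its center-of-mass motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how the radial shape oscillation of a Bose-Einstein condensate depends on the amplitude of its dipole motion in a weakly anharmonic trap. For the transverse Gross-Pitaevskii equation, and for all repulsive couplings outside a countable set, we prove that the cloud remains a displaced and dilated ground state while the two modes exchange energy. The error is first order in the anharmonicity, and the oscillation amplitudes need not be small. For the quartic anharmonicity of a Ioffe-Pritchard trap, the exchange is found in closed form. A cloud that is small compared with the gravitational sag $s$ has a threshold at the vertical dipole amplitude $2s/\sqrt3$, independent of the interaction and of the strength of the anharmonicity. A Thomas-Fermi cloud converts all of its dipole energy into breathing at twice that amplitude.

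## I. Introduction

Collective modes have served as a precise test of mean-field theory since the first experiments on trapped condensates [1,2]. At larger amplitudes they couple, most strongly when one frequency is twice another [3]. Two modes are fixed by symmetry. In a harmonic trap the center of mass oscillates at the trap frequency $\omega_r$ [4], and a two-dimensional or very elongated gas breathes at $2\omega_r$ [5–7]. These modes are in exact 1:2 resonance, but a harmonic trap does not couple them.

Fritsch *et al.* [8] drove the dipole mode of a cigar-shaped $^{87}$Rb condensate in a QUIC trap. The dipole amplitude grew in proportion to the drive. The aspect ratio oscillated at $1.99\,\omega_r$, with an amplitude that rose much more steeply beyond a certain drive. The authors suggested anharmonicity as a cause, but had no theory of the effect.

The existing treatments of this coupling rest on an ansatz. Ott, Fortágh and Zimmermann [9] replaced the potential by its local quadratic expansion and used Thomas-Fermi scaling. Li *et al.* [10] studied a one-dimensional variational model. Abdullaev, Galimzyanov and Ismatullaev [11] identified the dipole-width resonance in a one-dimensional Gaussian model and computed its initial growth. The exact collective dynamics of Ohashi, Fujimori and Nitta [12] requires a harmonic trap. Reductions with error bounds are known for solitons of focusing equations [13], but to our knowledge not for this resonance.

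Here we prove such a reduction for the repulsive Gross-Pitaevskii (GP) equation, valid over the whole exchange of energy. We then solve the reduced equations and obtain the response at every amplitude, including a threshold.

Section II treats the modes of the harmonic trap, and Sec. III specifies the anharmonicity and the drive. Section IV contains the main results, their proofs and a comparison with Ref. [8]. Section V concludes.

## II. Collective excitations in the harmonic trap

We set $\hbar=m=\omega_r=1$ and consider wave functions of $x\in\mathbb R^2$ with unit norm. They describe a quasi-two-dimensional gas, or the axially uniform motion of a long condensate. The energy is

$$\mathcal E[\psi]=(\psi,H_0\psi)+\frac g2\int|\psi|^4,\qquad H_0=-\tfrac12\nabla^2+\tfrac12|x|^2,\qquad g>0 .$$

The scalar product is antilinear in its first argument, and $\|\cdot\|$ is the $L^2$ norm. The energy space $\Sigma$ has norm $\|\psi\|_\Sigma^2=(\psi,H_0\psi)$, and $\Sigma^*$ is its dual.

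The ground state $\phi>0$ is unique, radial, smooth and rapidly decreasing [14]. Let $\mu$ be its chemical potential, and define

$$q=\int|x|^2\phi^2,\qquad \kappa=q^{-2}\int|x|^4\phi^2 .$$

The virial theorem gives $\mathcal E[\phi]=q=\int(|\nabla\phi|^2+g\phi^4)$. A Gaussian has $\kappa=2$, and a Thomas-Fermi profile has $\kappa=3/2$.

For every $g$ we have $1<\kappa<3$. The lower bound is the Cauchy-Schwarz inequality. For the upper bound, multiply the stationary equation by $r^2\phi$ and by $r^3\partial_r\phi$, integrate and subtract. This gives

$$\kappa q^2=\tfrac32\mu q+\tfrac12-g\int r^2\phi^4 .$$

Since $\mu=q+\frac g2\int\phi^4\le\frac32q$ and $q\ge1$, it follows that $\kappa\le11/4$.

The operator $L=H_0+g\phi^2-\mu$ is nonnegative, with kernel spanned by $\phi$ and a gap above it. Let $\Pi$ project onto $\phi^\perp$. Every normalized $v$ satisfies

$$\mathcal E[v]-q=(v,Lv)+\frac g2\int(|v|^2-\phi^2)^2 .\tag{1}$$

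**Large oscillations.** For $Z=(X,\dot X,\lambda,\dot\lambda)$ with $\lambda>0$, define

$$(\mathcal T_Zv)(x)=\frac1\lambda\exp\Big[i\dot X\cdot(x-X)+\frac{i\dot\lambda}{2\lambda}|x-X|^2\Big]\,v\Big(\frac{x-X}\lambda\Big).$$

Up to a phase, $\mathcal T_Z\phi$ solves the harmonic GP equation when [4–6,12]

$$\ddot X+X=0,\qquad \ddot\lambda+\lambda=\lambda^{-3}.\tag{2}$$

We write $Q=q\lambda^2$ for the mean square radius. The dipole and breathing energies are

$$I=\tfrac12(|X|^2+|\dot X|^2),\qquad J=\tfrac q2(\dot\lambda^2+\lambda^2+\lambda^{-2}),$$

and the complex amplitudes are

$$a=(X+i\dot X)e^{it},\qquad b=(Q-J+i\dot Q/2)e^{2it}.$$

These amplitudes are constant under Eq. (2), and

$$X={\rm Re}(ae^{-it}),\quad Q=J+{\rm Re}(be^{-2it}),\quad I=\tfrac12|a|^2,\quad J^2=q^2+|b|^2 .\tag{3}$$

In particular, $\int_0^{2\pi}\lambda^{-2}dt=2\pi$. Every solution of Eq. (2) is therefore also $2\pi$-periodic in the time $\tau$ defined by $d\tau=dt/\lambda^2$.

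**Small oscillations.** Put $L_+=L+2g\phi^2$. The Bogoliubov frequencies $\omega_1\le\omega_2\le\dots$ are the eigenvalues of the positive operator $\Omega$ on $\phi^\perp$ defined by

$$\Omega^2=L^{1/2}L_+L^{1/2}.$$

Since $\phi$ is bounded, $\|Lu\|\le\|\Omega u\|\le C\|Lu\|$ on $\phi^\perp$.

Let $\Lambda\phi=\phi+x\cdot\nabla\phi$. Translating and dilating the stationary equation gives

$$L_+\partial_k\phi=-x_k\phi,\qquad L_+\Lambda\phi=2(\mu-|x|^2)\phi .$$

Also $L(x_k\phi)=-\partial_k\phi$ and $L(|x|^2\phi)=-2\Lambda\phi$. Hence $L^{-1/2}\partial_k\phi$ ($k=1,2$) and $L^{-1/2}\Lambda\phi$ are eigenvectors of $\Omega$, with frequencies $1$ and $2$.

We call $g$ *nonresonant* if the spectrum of $\Omega$ on the complement of these three modes has positive distance from the integers.

**Proposition 1.** *All $g>0$ outside a countable set are nonresonant.*

*Proof.* We first locate the high frequencies. Let $e_0\le e_1\le\dots$ be the eigenvalues of $H_0$, which are integers. Let $\hat L_+=\Pi L_+\Pi$ on $\phi^\perp$. We have $\Omega^2\ge L^2$, and $\Omega^{-2}$ has the same eigenvalues as $\hat L_+^{-1/2}L^{-1}\hat L_+^{-1/2}\ge\hat L_+^{-2}$. The min-max principle gives

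$$e_j-\mu\le\omega_j\le e_j(1)-\mu,$$

where $e_0(\theta)\le e_1(\theta)\le\dots$ are the eigenvalues of $H_0+3\theta g\phi^2$.

For noninteger $E$,

$$\phi(H_0-E)^{-1}\phi=\frac{i}{1-e^{2\pi iE}}\int_0^{2\pi}e^{iEt}\,\phi\, e^{-itH_0}\phi\;dt .$$

The integrand is bounded. By Mehler's formula it is norm continuous for $t\notin\pi\mathbb Z$. Fix $0<\delta<1$ and take $E=n+\delta$ with $n$ an integer. By the Riemann-Lebesgue lemma, the norm of the left side tends to zero as $n\to\infty$.

For large $n$, the Birman-Schwinger principle then shows that $n+\delta$ is not an eigenvalue of $H_0+3\theta g\phi^2$ for any $\theta\in[0,1]$. Continuity in $\theta$ gives $e_j(1)<e_j+\delta$ for large $j$. Thus

$$\omega_j=e_j-\mu+o(1).$$

Nonresonance can therefore fail only if $\mu$ is an integer, or if a mode other than the three above has an integer frequency.

Because $\hat L_+$ is invertible, the implicit function theorem makes $\phi$ and $\mu$ analytic in $g$ on $[0,\infty)$. Since $\mu'(0)=1/2\pi\neq0$, $\mu$ is an integer only on a discrete set.

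Extended by zero on $\phi$, $\Omega^{-2}$ is an analytic family of compact self-adjoint operators. Its nonzero eigenvalues locally form analytic branches [15]. For each integer $N\ge1$, the number of frequency branches identically equal to $N$ is locally constant, and hence independent of $g$. The other branches take the value $N$ only on a discrete set.

We count the constant branches at $g=0$. There the modes are the oscillator states $\chi_{nm}$, with $N=2n+|m|$. Rotational symmetry diagonalizes the perturbation within each level, so

$$\frac{d\omega}{dg}\Big|_{g=0}=2\int\phi^2|\chi_{nm}|^2-\int\phi^4=\frac1\pi\Big[2^{-N}\binom Nn-\frac12\Big].$$

This vanishes only for $N=1$ and for $(N,n)=(2,1)$. These are the two dipole modes and the breathing mode, so no other branch is a constant integer. ∎

## III. Trap and excitation protocol

We study the equation

$$i\partial_t\psi=\big[H_0+g|\psi|^2+\varepsilon W(x)-F(t)\cdot x\big]\psi .\tag{4}$$

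Here $\varepsilon>0$ is small, and $W$ is real and smooth, with bounded derivatives of order two and higher. The force $F$ is continuous and vanishes outside a fixed interval $[0,t_d]$. Equation (4) is globally well posed in $\Sigma$, and its solutions obey the usual energy, Ehrenfest and virial identities [16].

The radial potential of a Ioffe-Pritchard trap is

$$\ell^2\big(\sqrt{1+r^2/\ell^2}-1\big)=\frac{r^2}2-\frac{r^4}{8\ell^2}+\dots,\qquad \ell=B_0/B_r' .$$

Gravity moves the harmonic minimum by the sag $s=g_{\rm E}/\omega_r^2$ along the downward unit vector $e$. Measuring $x$ from that point, we obtain

$$\varepsilon=\frac1{8\ell^2},\qquad W(x)=-|x+se|^4 .\tag{5}$$

The quartic is meant only for the region that the cloud explores. In Eq. (4) we multiply it by a smooth cutoff $\chi(|x|/R)$ that equals one for $|x|\le R$. The cutoff is removed in Sec. IV.

A resonant force $F_0\sin t$, applied for $n$ periods, produces the dipole amplitude

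$$A=\Big|\int Fe^{it}dt\Big|=\pi nF_0 .$$

Thus $A$ measures the strength of the drive.

The experiment records widths after a free flight of duration $t_f$. For the state $\mathcal T_Z\phi$ released at time $t$, the virial identity gives

$$Q+\dot Qt_f+(2J-Q)t_f^2=(1+t_f^2)\big[J+{\rm Re}(be^{-2it-2i\arctan t_f})\big]$$

for the mean square radius. The ratio of the largest to the smallest imaged radius in one breathing period is therefore

$$\mathcal R=\frac{J+|b|}{q},\tag{6}$$

for any $t_f$. If the axial length is constant, $\mathcal R$ is also the contrast of the aspect ratio.

## IV. Results and discussion

Define the anharmonic energy of a displaced and dilated ground state by

$$\mathcal W(X,Q)=\int W\big(X+\sqrt{Q/q}\;y\big)\,\phi(y)^2\,dy .$$

An overline denotes the average over one period of Eq. (3) at fixed $a$ and $b$. In the slow time $T=\varepsilon t$, consider the equations

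$$\frac{da}{dT}=-i\,\overline{e^{it}\,\nabla_X\mathcal W},\qquad \frac{db}{dT}=-2i\,\overline{(b+Je^{2it})\,\partial_Q\mathcal W}.\tag{7}$$

They conserve $I+J$, because its rate of change is $-\overline{d\mathcal W/dt}=0$. Their solutions are therefore global and bounded.

**Theorem 2.** *Let $g$ be nonresonant. Fix $W$, $F$, a constant $M$, and a point $Z_*$ with amplitudes $(a_*,b_*)$ at $t=0$. Let $\psi$ be a normalized solution of Eq. (4) with*

$$\|\psi(0)-\mathcal T_{Z_*}\phi\|_\Sigma\le M\varepsilon .$$

*Solve Eq. (7) with $a(0)=a_*+i\int Fe^{it}dt$ and $b(0)=b_*$, and let $Z_{\rm av}(t)$ be the parameters with amplitudes $a(\varepsilon t)$, $b(\varepsilon t)$. There are constants $C,c_0>0$ such that, for all sufficiently small $\varepsilon$,*

$$\min_\gamma\big\|\psi(t)-e^{i\gamma}\mathcal T_{Z_{\rm av}(t)}\phi\big\|_\Sigma\le C\varepsilon\,e^{C\varepsilon t}\qquad\text{for}\quad t_d\le t\le\frac{c_0}\varepsilon\ln\frac1\varepsilon .$$

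The hypothesis covers a condensate prepared in the ground state of the anharmonic trap, with $a_*=b_*=0$. Indeed, for that state the left side of Eq. (1) is at most $C\varepsilon\|v-\phi\|_\Sigma$, which forces $\|v-\phi\|_\Sigma=O(\varepsilon)$.

Some condition on $g$ is necessary. If $g=0$, $W=x_1^2$ and $b_*\ne0$, the two widths dephase, and the cloud loses its round shape in a time of order $1/\varepsilon$.

The proof uses the SO(2,1) Casimir invariant [5] as a measure of the excitation of all other modes. As in soliton perturbation theory [13], we add a small correction that removes its leading time dependence.

*Proof.* Below, $\lesssim$ and $O(\cdot)$ involve constants independent of $\varepsilon$ and $t$. Primes denote $d/d\tau$.

*Step 1: an exact moving frame.* Define $Z(t)$ from the moments of $\psi$:

$$X=\langle x\rangle,\qquad q\lambda^2=Q=\langle|x-X|^2\rangle .$$

Write $\psi=e^{i\gamma}\mathcal T_Zv$, and let $j={\rm Im}(v^*\nabla v)$. By construction,

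$$\int y|v|^2=0,\qquad\int|y|^2|v|^2=q,\qquad\int j=0,\qquad\int y\cdot j=0 .\tag{8}$$

Set

$$\Delta=\mathcal E[v]-q\ge0,\qquad K=\langle|p-\dot X|^2\rangle+g\int|\psi|^4=\frac{q+2\Delta}{\lambda^2}+q\dot\lambda^2 ,$$

where $p=-i\nabla$. Then $QK-\dot Q^2/4=q(q+2\Delta)$.

With $j_\psi$ the current of $\psi$, the virial and energy identities read

$$\tfrac12\ddot Q=K-Q-\varepsilon\langle(x-X)\cdot\nabla W\rangle,$$

$$\dot K=-\dot Q-2\varepsilon\int\nabla W\cdot\big(j_\psi-\dot X|\psi|^2\big).$$

Put $U(y)=\lambda^2W(X+\lambda y)$, and let $\langle\cdot\rangle_v$ be the average with weight $|v|^2$. These identities and Ehrenfest's theorem give

$$\ddot X+X=F-\varepsilon\langle\nabla W\rangle,\qquad \lambda^3(\ddot\lambda+\lambda)=1+\frac{2\Delta-\varepsilon\langle y\cdot\nabla U\rangle_v}{q},\tag{9}$$

$$\Delta'=-\varepsilon\int j\cdot\nabla U .\tag{10}$$

Define

$$U_v=U-\langle\nabla U\rangle_v\cdot y-\frac{\langle y\cdot\nabla U\rangle_v}{2q}|y|^2 ,$$

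and let $U_\phi$ be the same expression with $\phi$ in place of $v$. Substituting $\psi=e^{i\gamma}\mathcal T_Zv$ in Eq. (4) and using Eq. (9), we find

$$iv'=\Big[H_0+g|v|^2-\mu+\varepsilon U_v+\frac\Delta q|y|^2+\beta\Big]v .\tag{11}$$

The real number $\beta(\tau)$ depends on the choice of $\gamma$.

We have $\frac d{dt}(\mathcal E[\psi]+\varepsilon\langle W\rangle)=F\cdot\dot X$ and $|W|\lesssim1+|x|^2$. Hence $\mathcal E[\psi]=I+J+\Delta/\lambda^2$ stays bounded. It follows that $Z$ remains in a fixed compact set $\{I+J\le C\}$. This set is invariant under Eq. (2), and on it $|\nabla U|\lesssim1+|y|$.

*Step 2: the deviation from the ground state.* The moments that define $Z$ depend smoothly on $\psi\in\Sigma$, and $\mathcal T_Z\phi$ depends smoothly on $Z$. The hypothesis and Eq. (1) therefore give $Z(0)=Z_*+O(\varepsilon)$ and $\Delta(0)\lesssim\varepsilon^2$. We work on the maximal initial time interval on which $\Delta\le\varepsilon$.

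By Eq. (1), $\|\Pi v\|_\Sigma^2\lesssim\Delta$. We may thus choose $\gamma$, continuously differentiable, so that $(\phi,v)>0$. Write $v=\phi+\eta$ and $\eta=\eta_1+i\eta_2$, with $\eta_1,\eta_2$ real. Then

$$(\phi,\eta_2)=0,\qquad (\phi,\eta_1)=-\tfrac12\|\eta\|^2,\qquad\|\eta\|_\Sigma^2\lesssim\Delta .$$

Taking the real part of the scalar product of Eq. (11) with $\phi$ gives $|\beta|\lesssim\varepsilon+\sqrt\Delta$. Equation (11) then becomes

$$i\eta'=L\eta+2g\phi^2\,\Pi\eta_1+\varepsilon U_\phi\phi+\beta\phi+h,$$

where

$$h=g|\eta|^2\phi+g(2\phi\eta_1+|\eta|^2)\eta+2g\phi^2(\eta_1-\Pi\eta_1)+\beta\eta+\varepsilon U_v\eta+\varepsilon(U_v-U_\phi)\phi+\frac\Delta q|y|^2v .$$

The space $\Sigma$ embeds in $L^4$ and $L^6$, and multiplication by $1+|y|^2$ maps $\Sigma$ to $\Sigma^*$. The coefficients of $U_v-U_\phi$ are $O(\|\eta\|_\Sigma)$. Hence

$$\|h\|_{\Sigma^*}\lesssim\Delta+\varepsilon\sqrt\Delta\lesssim\Delta+\varepsilon^2 .$$

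Introduce

$$z=L^{1/2}\eta_2-i\Omega L^{-1/2}\Pi\eta_1,\qquad S(Z)=2L^{1/2}(U_\phi\phi).$$

Then $\|z\|^2\lesssim\Delta$, and

$$z'=-i\Omega z-\frac\varepsilon2S+\tilde h,\qquad\|\Omega^{-1}\tilde h\|\lesssim\Delta+\varepsilon^2 ,\tag{12}$$

with $\tilde h=-L^{1/2}\Pi\,{\rm Re}\,h-i\Omega L^{-1/2}\Pi\,{\rm Im}\,h$.

By Eq. (8), we may replace $U$ by $U_\phi$ in Eq. (10). The current is $j=\phi\nabla\eta_2-\eta_2\nabla\phi+{\rm Im}(\eta^*\nabla\eta)$. An integration by parts gives

$$\int(\phi\nabla\eta_2-\eta_2\nabla\phi)\cdot\nabla U_\phi=2\big(\eta_2,L(U_\phi\phi)\big)={\rm Re}(S,z).$$

The quadratic part of $j$ contributes $O(\|\eta\|_\Sigma^2)$. Therefore

$$\Delta'=-\varepsilon\,{\rm Re}(S,z)+O(\varepsilon\Delta).\tag{13}$$

*Step 3: removing the linear term.* By the definition of $U_\phi$, the source $S$ is orthogonal to the three symmetry modes:

$$(S,L^{-1/2}\partial_k\phi)=-\langle\partial_kU_\phi\rangle_\phi=0,\qquad (S,L^{-1/2}\Lambda\phi)=-\langle y\cdot\nabla U_\phi\rangle_\phi=0 .$$

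On their complement, nonresonance makes $1-e^{-2\pi i\Omega}$ boundedly invertible. Let $\Phi_\sigma$ be the flow of Eq. (2) in the time $\tau$, so that $\Phi_{2\pi}$ is the identity. Define

$$\zeta(Z)=(1-e^{-2\pi i\Omega})^{-1}\int_0^{2\pi}e^{-i\Omega\sigma}S(\Phi_{-\sigma}Z)\,d\sigma .$$

Both $S$ and $\zeta$ are $C^1$ functions of $Z$ with values in $L^2$. The derivative of $\zeta$ along $\Phi$ equals $S-i\Omega\zeta$. In particular, $\Omega\zeta$ is continuous and bounded in $L^2$ on our compact set.

By Eq. (9), the actual velocity of $Z$ differs from that of $\Phi$ by $O(\varepsilon+\Delta+|F|)$. Since $\Delta\le\varepsilon$,

$$\zeta'=S-i\Omega\zeta+O(\varepsilon+|F|)\quad\text{in }L^2.\tag{14}$$

Now set

$$\tilde\Delta=\Delta+\varepsilon\,{\rm Re}(\zeta,z)+\frac{\varepsilon^2}4\|\zeta\|^2+C_1\varepsilon^2 .$$

For a large enough constant $C_1$, this quantity is comparable to $\Delta+\varepsilon^2$.

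Differentiate it using Eqs. (12)–(14). The terms $\varepsilon\,{\rm Re}(S,z)$ cancel. So do the terms containing $i\Omega$, and the terms $\frac12\varepsilon^2{\rm Re}(\zeta,S)$. Also $|(\zeta,\tilde h)|\le\|\Omega\zeta\|\,\|\Omega^{-1}\tilde h\|$. What remains satisfies

$$|\tilde\Delta'|\lesssim\varepsilon(\Delta+\varepsilon^2)+(\varepsilon+|F|)(\varepsilon\sqrt\Delta+\varepsilon^2)\lesssim(\varepsilon+|F|)\,\tilde\Delta .$$

Gronwall's inequality gives $\Delta\le C\varepsilon^2e^{C\varepsilon t}$. If $Cc_0\le1/2$, this is smaller than $\varepsilon$ throughout the stated time range. The working assumption $\Delta\le\varepsilon$ therefore persists, and

$$\|\eta\|_\Sigma\lesssim\varepsilon e^{C\varepsilon t}.\tag{15}$$

*Step 4: averaging.* By Eq. (15), Eq. (9) reduces to

$$\ddot X+X=F-\varepsilon\nabla_X\mathcal W,\qquad\ddot\lambda+\lambda-\lambda^{-3}=-2\varepsilon\lambda\,\partial_Q\mathcal W,$$

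with errors $O(\varepsilon^2e^{C\varepsilon t})$. With errors of the same order, the amplitudes obey

$$\dot a=ie^{it}(F-\varepsilon\nabla_X\mathcal W),\qquad\dot b=-2i\varepsilon(b+Je^{2it})\,\partial_Q\mathcal W .$$

At $t=t_d$ they are within $O(\varepsilon)$ of the initial data chosen for Eq. (7).

After the pulse, $Y=(a,b)$ satisfies $\dot Y=\varepsilon f(Y,t)+O(\varepsilon^2e^{C\varepsilon t})$, with $f$ smooth and periodic in $t$. We make the standard change of variable [17]

$$\tilde Y=Y-\varepsilon\int_0^t\big[f(Y,t')-\bar f(Y)\big]dt' .$$

Then $\tilde Y-Y=O(\varepsilon)$ and $d\tilde Y/dt=\varepsilon\bar f(\tilde Y)+O(\varepsilon^2e^{C\varepsilon t})$. Gronwall's inequality gives $|Z-Z_{\rm av}|\lesssim\varepsilon e^{C\varepsilon t}$, with a larger $C$. Together with Eq. (15), this proves the theorem. ∎

**The quartic trap.** As the cutoff radius $R$ tends to infinity, $\mathcal W$ converges with all derivatives, on compact sets, to

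$$\mathcal W=-|X+se|^4-4|X+se|^2Q-\kappa Q^2 .$$

The solutions of Eq. (7) then converge on bounded intervals of $T$. The formulas below thus describe the GP solution in the limit $\varepsilon\to0$ followed by $R\to\infty$.

Let the drive be vertical (upper signs) or horizontal (lower signs). Terms that are even under $t\to t+\pi$ do not contribute to the equation for $a$, so $a$ stays along the drive and can be treated as a complex number. Carrying out the averages in Eq. (7) gives

$$\begin{aligned}\frac{da}{dT}&=i\big[3I+4J+(4\pm2)s^2\big]a+2iba^*,\\ \frac{db}{dT}&=2i\big[4I+3\kappa J+4s^2\big]b+2iJa^2 .\end{aligned}\tag{16}$$

These equations resemble those of optical second-harmonic generation and can be integrated by the same method [18]. Define

$$I_0=\frac{A^2}2,\qquad c=\frac{3\kappa-5}2,\qquad D=\mp2s^2+(3\kappa-4)q .$$

The bounds on $\kappa$ give $-1<c<2$.

**Theorem 3.** *Let $|a(0)|=A>0$ and $b(0)=0$. The cubic*

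$$P(u)=u\big[I_0-D-(2+c)u\big]\big[3I_0+D-(2-c)u\big]+8q(I_0-u)^2$$

*has real roots $-u_0<0<u_1\le I_0\le u_2$. The energy $u=J-q=I_0-I$ transferred to the breathing mode is*

$$u(T)=\frac{u_0u_1\,{\rm sn}^2(\nu T,k)}{u_0+u_1-u_1\,{\rm sn}^2(\nu T,k)},\tag{17}$$

*where*

$$\nu^2=(4-c^2)\,u_2(u_0+u_1),\qquad k^2=\frac{u_1(u_0+u_2)}{u_2(u_0+u_1)} .$$

*The exchange is periodic with maximum $u_1<I_0$, unless $(1+c)I_0=-D$. In that case $u\to I_0$ as $T\to\infty$.*

*Proof.* Put $w=b\,a^{*2}/2$ and $G=I_0+D+2cu$. Equation (16) gives

$$\frac{du}{dT}=4\,{\rm Im}\,w,\qquad\frac{dw}{dT}=2iGw+4iI\,(IJ-|b|^2).$$

Hence $d(2\,{\rm Re}\,w)/dT=-G\,du/dT$. Since $u=w=0$ initially,

$$2\,{\rm Re}\,w=-u(I_0+D+cu).\tag{18}$$

We also have $|w|^2=(I_0-u)^2u(u+2q)$, and the cubic can be rewritten as

$$P(u)=4(I_0-u)^2(u+2q)-u(I_0+D+cu)^2 .$$

It follows that

$$\Big(\frac{du}{dT}\Big)^2=4uP(u),\qquad\frac{d^2u}{dT^2}=2\frac{d}{du}\big[uP(u)\big].\tag{19}$$

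The second relation comes directly from the imaginary part of $dw/dT$, so it also holds at the turning points.

The leading coefficient of $P$ is $4-c^2>0$. Moreover,

$$P(0)=8qI_0^2>0,\qquad P(I_0)=-I_0\big[(1+c)I_0+D\big]^2 .$$

If $P(I_0)<0$, there are three simple roots in the stated order. If $P(I_0)=0$, then $P=(I_0-u)^2[(4-c^2)u+8q]$, so $u_1=u_2=I_0$ and $k=1$.

In both cases, substituting $\xi^2=(u_0+u_1)u/[u_1(u+u_0)]$ in Eq. (19) gives

$$\Big(\frac{d\xi}{dT}\Big)^2=\nu^2(1-\xi^2)(1-k^2\xi^2),$$

which yields Eq. (17). ∎

Equations (6) and (17), with $J=q+u$ and $|b|^2=u(u+2q)$, give the shape response at every drive strength. For a small cloud, this response has a sharp onset.

**Corollary 4.** *Fix $g$, and let $s^2/q\to\infty$ at fixed $A/s$. For a vertical drive, put $A_c=2s/\sqrt3$. The largest fraction of the dipole energy that is converted into breathing tends to*

$$\frac{u_1}{I_0}\to\begin{cases}0,&A\le A_c,\\[4pt] \min\Big\{\dfrac{3(1-A_c^2/A^2)}{2-c},\ \dfrac{1+3A_c^2/A^2}{2+c}\Big\},&A>A_c .\end{cases}\tag{20}$$

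*Below the threshold, the largest contrast has the finite limit*

$$\mathcal R_{\max}\to\frac{A_c^2+A^2/3}{A_c^2-A^2}.\tag{21}$$

*For a horizontal drive the threshold is $A_c=2s$, and above it $u_1/I_0\to(1-A_c^2/A^2)/(2+c)$.*

*Proof.* Measure $u$, $I_0$, $D$ and $q$ in units of $s^2$. Then $q\to0$ and $D\to\mp2$. The roots of $P$ tend to

$$0,\qquad u_a=\frac{I_0-D}{2+c},\qquad u_b=\frac{3I_0+D}{2-c}.$$

Since $(2+c)u_a+(2-c)u_b=4I_0$, the larger of $u_a$ and $u_b$ is at least $I_0$. The middle root $u_1$ therefore tends to $\max\{0,\min(u_a,u_b)\}$. For $D=-2$ this is Eq. (20). For $D=2$ it gives the horizontal result, because $c>-1$ then implies $u_a<u_b$.

Below the threshold $u_1\to0$, and $P(u_1)=0$ gives

$$\frac{u_1}{q}\to\frac{8I_0^2}{(I_0+D)^2-4I_0^2}.$$

By Eq. (6), $\mathcal R_{\max}\to(|I_0+D|+2I_0)/(|I_0+D|-2I_0)$. For the vertical drive this is Eq. (21). ∎

The threshold has a simple origin. The sag makes the local curvature of the trap anisotropic, which detunes the breathing mode from twice the dipole frequency. The dipole motion modulates the curvature and so pumps the breathing mode parametrically. Both effects are proportional to $\varepsilon$, so the anharmonicity sets the time scale but cancels from $A_c$.

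For a Thomas-Fermi cloud, $c=-1/4$. The converted fraction then rises from zero at $A_c$ to one at $2A_c$, and falls toward $4/7$ at large amplitude. For a Gaussian profile, the last value is $2/5$. A finite cloud size rounds the threshold, and Theorem 3 includes this rounding.

**Early times.** For small $T$, Eq. (16) gives $b\simeq2iq\,a(0)^2T$. In physical units,

$$\mathcal R-1\simeq\frac{A^2}{4\ell^2}\,\omega_rt .\tag{22}$$

The phase velocities of $a$ and $b$ follow from Eqs. (16) and (18). As $T\to0$, they give the frequencies

$$\omega_d=1-\varepsilon\big[3I_0+4q+(4\pm2)s^2\big],\qquad\omega_b=2-\varepsilon\big[7I_0+6\kappa q+8s^2-D\big].$$

Both decrease with the drive. The amplitude-dependent parts are

$$\frac{\delta\omega_d}{\omega_r}=-\frac{3A^2}{16\ell^2},\qquad\frac{\delta\omega_b}{2\omega_r}=-\frac{7A^2}{32\ell^2}.\tag{23}$$

The first is the familiar Duffing shift.

**Comparison with experiment.** The model has the qualitative features reported in Ref. [8]. The dipole amplitude is linear in the drive, while the shape response is not. The frequencies, and hence the phases at fixed hold time, shift with the drive, and the frequencies move downward. Theorem 2 also shows why the resonant response lies at $2\omega_r$: all other shape modes, including the transverse quadrupole, keep amplitudes of order $\varepsilon$.

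We do not claim a quantitative account of those data. The published values $B_0=1.22$ G, $B_r'=165$ G/cm and $\omega_r=2\pi\times188.2$ Hz give

$$\ell\approx74\ \mu{\rm m},\qquad s\approx7.0\ \mu{\rm m},\qquad A_c\approx8.1\ \mu{\rm m}.$$

If the force is $\mu_B$ times the quoted gradient, six periods at the largest drive of 800 mG/cm give $A\approx6.9\ \mu$m. This is of the order of $A_c$, but the reported change of slope occurs at about half that drive.

The hold times of 30–50 ms are also much shorter than the exchange time scale $8\ell^2/(s^2\omega_r)\approx0.75$ s. The model therefore places the experiment in the regime of Eq. (22), with $\mathcal R-1\approx0.1$ at the largest drive. Equation (23) gives shifts of about 0.2%, well below the reported 2–3%. Testing Eq. (20) would require longer hold times and a calibrated in-trap amplitude.

Two further limits apply. The proof gives neither the exceptional couplings nor a numerical bound on the admissible $\varepsilon$. The model also omits the thermal cloud and the axial motion, and in a long condensate the breathing mode can decay into axial sound [19]. A quasi-two-dimensional gas in a tilted anharmonic trap would avoid that decay.

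## V. Conclusions

We have shown that, for all repulsive couplings outside a countable set, a two-dimensional condensate in a weakly anharmonic trap exchanges energy between its dipole and breathing modes while keeping its ground-state profile. The averaged equations approximate the GP wave function to first order in the anharmonicity over the full exchange. For a quartic trap under gravity, they give the shape response in closed form at every drive amplitude. For a small cloud, this response has a threshold at $A_c=2g_{\rm E}/(\sqrt3\,\omega_r^2)$ for vertical motion and at $2g_{\rm E}/\omega_r^2$ for horizontal motion, with no adjustable parameter.

## References

1. D. S. Jin *et al.*, Phys. Rev. Lett. **77**, 420 (1996); M.-O. Mewes *et al.*, *ibid.* **77**, 988 (1996).
2. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
3. F. Dalfovo, C. Minniti and L. P. Pitaevskii, Phys. Rev. A **56**, 4855 (1997); G. Hechenblaikner *et al.*, Phys. Rev. Lett. **85**, 692 (2000).
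4. W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
5. L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).
6. Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).
7. F. Chevy, V. Bretin, P. Rosenbusch, K. W. Madison and J. Dalibard, Phys. Rev. Lett. **88**, 250402 (2002).
8. A. R. Fritsch, P. E. S. Tavares, Y. R. Tonin, A. Bahrami, E. A. L. Henn, V. S. Bagnato and G. D. Telles, arXiv:1505.00661.
9. H. Ott, J. Fortágh and C. Zimmermann, J. Phys. B **36**, 2817 (2003).
10. G.-Q. Li *et al.*, Phys. Rev. A **74**, 055601 (2006).
11. F. Kh. Abdullaev, R. M. Galimzyanov and Kh. N. Ismatullaev, arXiv:0709.4357.
12. K. Ohashi, T. Fujimori and M. Nitta, arXiv:1705.09118.
13. J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, arXiv:math-ph/0309053; J. Holmer and M. Zworski, arXiv:0709.0478; D. Bambusi and A. Maspero, arXiv:1503.08608.
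14. E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000); Commun. Math. Phys. **224**, 17 (2001).
15. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.
16. R. Carles, Commun. Math. Sci. **9**, 937 (2011); T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
17. J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).
18. J. A. Armstrong, N. Bloembergen, J. Ducuing and P. S. Pershan, Phys. Rev. **127**, 1918 (1962).
19. Yu. Kagan and L. A. Maksimov, arXiv:cond-mat/0112292; P. Engels, C. Atherton and M. A. Hoefer, arXiv:cond-mat/0701028.
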